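\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On Positivity and the K\"all\'en--Wightman Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invariance, locality and the spectrum condition imply that the three-point function of a scalar Wightman field is holomorphic on the K\"all\'en--Wightman domain. We ask whether Hilbert space positivity forces analyticity on a larger set. We prove that every three-point distribution obeying the linear axioms becomes the three-point function of a field with positive metric after multiplication by an explicit function without zeros. As an application we obtain fields whose three-point function cannot be continued across any boundary point of the K\"all\'en--Wightman domain. In two space-time dimensions these fields satisfy all Wightman axioms. In higher dimensions they satisfy all axioms except uniqueness of the vacuum.
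\end{abstract}

\maketitle

\section{Introduction}

G. K\"all\'en and A. S. Wightman \cite{kw} computed the domain $\cD\subseteq\dC^3$ to which the three-point function of a scalar field can be continued by means of the {\it linear} axioms, that is, Poincar\'e invariance, locality and the spectrum condition; see also \cite{ruelle}. This domain is strictly smaller than the product of three cut planes. Singularities off the cuts occur in perturbation theory \cite{kw}, but a term of a perturbation series does not come with a Hilbert space. Wick polynomials of generalized free fields do have a positive metric, but their three-point functions are holomorphic on the whole product of cut planes.

The relation between linear conditions and positivity was studied by J. Yngvason. He proved that each local $n$-point distribution is a linear combination of positive local functionals \cite{y84}, and he treated the spectrum condition and invariance in \cite{y81}, \cite{y86}. These results do not impose locality and the spectrum condition at the same time. Positive extensions of finitely many $n$-point functions were investigated by E. Br\"uning \cite{bruening}.

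We are concerned with the following question, which to our knowledge has remained open: \smallskip

{\it Does positivity of the metric imply that the three-point function is holomorphic on a larger domain than $\cD$?}
\smallskip

The answer is negative. Theorem \ref{main1} says that, up to a factor without zeros, {\it every} solution of the linear axioms is the three-point function of a field with positive metric. From this we derive Theorem \ref{main2}, which provides a field whose three-point function has $\cD$ as its exact domain of holomorphy.

In space-time dimension $d=2$ this field satisfies all Wightman axioms. For $d\geq3$ it satisfies all axioms except uniqueness of the vacuum, and it has a mass gap. We do not decide whether positivity together with the cluster property enlarges $\cD$ for $d\geq 3$.

Section \ref{term} contains the definitions and the main result, and Section \ref{appl} the application to $\cD$. Theorem \ref{main1} is proved in Sections \ref{prelim} and \ref{proof}. There are two ingredients. The first is a version with parameters of the Jost--Lehmann--Dyson representation \cite{jl}, \cite{dyson}. The second is a necessary and sufficient condition for a distribution to occur in a Wightman functional (Proposition \ref{ext}). Its proof ends with a successive choice of large even moments, a device that goes back to R. P. Boas' work on signed moment problems \cite{boas}.

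\section{Terminology and Main Results}\label{term}

We fix $d\geq2$ and $m>0$. The Minkowski square of $\xi=(\xi^0,\bxi)\in\dR^d$ is $\xi^2=(\xi^0)^2-\bxi^2$, and $e_0=(1,\mathbf 0)$. Let $V_+$ be the open forward cone. We set
\begin{gather*}
V_m:=\{q\in V_+:q^2\geq m^2\},\qquad \Sigma:=\dC\setminus(-\infty,0],\qquad \cT:=\dR^d-iV_+,\\
\cT_n:=\{(x_1,\dots,x_n)\in\dC^{dn}: x_a-x_{a+1}\in\cT~\text{for}~a<n\}.
\end{gather*}
Let $\zeta=\xi-i\epsilon e_0$ with $\epsilon>0$, let $s\geq0$ and $r=(\bxi^2+s)^{1/2}$. Then
\begin{align}\label{elem}
|s-\zeta^2|=|\epsilon+i(\xi^0+r)|\,|\epsilon+i(\xi^0-r)|\geq\epsilon\max(\epsilon,|\xi|).
\end{align}
By Lorentz invariance, $\dist(-\zeta^2,\partial\Sigma)\geq({\rm Im}\,\zeta)^2$ for all $\zeta\in\cT$. In particular, the functions $z_{ab}:=-(x_a-x_b)^2$, $a<b$, map $\cT_n$ into $\Sigma$.

A function on an open set $X$ is called {\it polynomially bounded} if its modulus is at most $C(1+|\zeta|+\dist(\zeta,\partial X)^{-1})^k$ for some $C$ and $k$. The polynomially bounded holomorphic functions on $\cT^j$ are precisely the Laplace transforms $\int e^{-iq\zeta}\sigma(q)\,dq$ of tempered distributions $\sigma$ supported by $(\ov{V_+})^j$. We call the support of $\sigma$ the {\it spectrum}, and we identify such a function with its boundary value.

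Let $\cL_n$ be the real vector space of distributions $T\in\cS'(\dR^{dn})$ satisfying the linear axioms:
\begin{itemize}
\item $T$ is invariant under the proper orthochronous Poincar\'e group.
\item $T(x_n,\dots,x_1)=\ov{T(x_1,\dots,x_n)}$.
\item $T$ is symmetric in $x_a,x_{a+1}$ where $(x_a-x_{a+1})^2<0$.
\item In the variables $x_a-x_{a+1}$, the spectrum of $T$ lies in $(\ov{V_+})^{n-1}$.
\end{itemize}
We say that $T$ has {\it mass gap} $m$ if this spectrum lies in $(\{0\}\cup V_m)^{n-1}$. The space $\cL_n$ is closed under pointwise multiplication of functions on $\cT_n$. For these standard facts we refer to \cite{sw}, \cite{jost}, \cite{borchers}.

Let $\cA=\bigoplus_{n\geq0}\cA_n$ be the algebraic tensor algebra over $\cA_1=\cS(\dR^d)$, with the involution that extends complex conjugation. A sequence $W=(W_n)_{n\geq0}$ with $W_0\in\dR$ and $W_n\in\cL_n$ is a linear functional on $\cA$. The space of these functionals is denoted by $\cL$.

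\begin{dfn}
A \emph{Wightman functional} is a functional $W\in\cL$ such that $W_0=1$ and $W(f^*f)\geq0$ for all $f\in\cA$. We write $\|f\|_W:=W(f^*f)^{1/2}$.
\end{dfn}

By the reconstruction theorem \cite{sw}, such a functional consists of the vacuum expectation values of a hermitean scalar field which satisfies all Wightman axioms, except possibly uniqueness of the vacuum.

We need two auxiliary functions. The first is the free two-point function of mass $\kappa>0$,
\begin{align}\label{free}
\Delta_\kappa(\zeta):=\int_{V_+} e^{-iq\zeta}\delta(q^2-\kappa^2)\,dq=c_\kappa\, z^{-\nu/2}K_\nu(\kappa\sqrt z),
\end{align}
where $z=-\zeta^2$, $\nu=(d-2)/2$ and $c_\kappa>0$. The second is used only for $d=2$. Fix a smooth even function $\chi\geq0$, $\chi\neq0$, supported by $[-\frac13,\frac13]$. Using principal branches, we define on $\cT_n$
\begin{align}\label{defZ}
Z_n:=\int\delta(\alpha_1+\dots+\alpha_n)\prod_a\chi(\alpha_a)\prod_{a<b}z_{ab}^{\,\alpha_a\alpha_b}\;d\alpha .
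\end{align}
This function is polynomially bounded and symmetric, and it belongs to $\cL_n$.

\begin{thm}\label{main1}
Let $T\in\cL_3$. For all sufficiently large $N\in\dN$ the distribution
\begin{align}\label{defS}
S:=T(x_1,x_2,x_3)\prod_{a<b}\Delta_m(x_a-x_b)^N
\end{align}
has the following properties:
\begin{itemize}
\item[(i)] There is a Wightman functional $W$ with mass gap $m$ such that $W_1=0$ and $W_3=S$.
\item[(ii)] If $d=2$, there is a Wightman functional $W'$ with unique vacuum such that $W'_3=SZ_3$.
\end{itemize}
\end{thm}

This is proved in Section \ref{proof}. Some factor as in (\ref{defS}) is necessary.

\begin{exm}
The polynomial $T=z_{12}+z_{13}+z_{23}$ belongs to $\cL_3$. For a Wightman functional $W$ we have $|W_3(f^*g)|\leq\|f\|_W\|g\|_W$ for $f\in\cA_1$, $g\in\cA_2$. Hence $W_3(f^*g)$ stays bounded when $f$ is translated. This fails for $T$, so $T$ is not even a difference of three-point functions of Wightman functionals.
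\end{exm}

\section{Application to the K\"all\'en--Wightman domain}\label{appl}

Put $z=(z_{12},z_{13},z_{23})$. Let $\cD_0\subseteq\Sigma^3$ be the union of the set $z(\cT_3)$ for $d=4$ and its images under permutations of the coordinates. It is open \cite{hw} and semi-algebraic. It contains $z(\cT_3)$ for every $d$, because the real and imaginary parts of two vectors span a space of dimension at most four.

By \cite{kw}, the envelope of holomorphy of $\cD_0$ is a domain $\cD$ in $\dC^3$, the {\it K\"all\'en--Wightman domain}. We do not need its explicit form. We use only that $\cD$ is pseudoconvex, that $\cD_0\subseteq\cD\subseteq\Sigma^3$, and that $\cD$ is invariant under permutations and complex conjugation.

\begin{thm}\label{main2}
For each $d\geq2$ there is a Wightman functional whose three-point function is $G(z_{12},z_{13},z_{23})$, where $G$ is holomorphic on $\cD$ and cannot be continued analytically across any boundary point of $\cD$. The functional can be chosen with mass gap $m$. For $d=2$ it can instead be chosen with unique vacuum.
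\end{thm}

\begin{proof}
Let $\rho(z)=\min(1,\dist(z,\partial\cD))$ and $w(z)=(1+|z|)/\rho(z)$. Let $E_k$ be the real Banach space of symmetric holomorphic functions $F$ on $\cD$ with $F(\bar z)=\ov{F(z)}$ and $\sup|F|w^{-k}<\infty$.

Each $F\in E_k$ defines an element $T=F\circ z$ of $\cL_3$. Indeed, the function $\dist(z(x),\partial\cD_0)^{-1}$ is continuous and semi-algebraic on the closed set
\[
\{(x,t)\in\cT_3\times\dR: t\dist(x,\partial\cT_3)=1\},
\]
so it is bounded by a polynomial in $|x|$ and $t$ \cite[Proposition 2.6.2]{bcr}. Thus $T$ is polynomially bounded on $\cT_3$. It is invariant and hermitean, and it is local because $F$ is symmetric on $\cD_0$, see \cite[Chapter IV]{jost}.

Next we produce unbounded functions by an argument of P. Pflug \cite{pflug}. We use the following case of Skoda's theorem \cite[Th\'eor\`eme 1]{skoda}. If $\psi$ is plurisubharmonic on $\cD$, $g=(g_1,g_2,g_3)$ is holomorphic and $\int_\cD|g|^{-10}e^{-\psi}<\infty$, then there are holomorphic functions $f_j$ with
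\[
\sum_j g_jf_j=1,\qquad\int_\cD|f_j|^2|g|^{-8}e^{-\psi}<\infty .
\]
Let $\omega\in\partial\cD$. We take $g=z-\omega$ and $e^{-\psi}=\rho^{10}(1+|z|^2)^{-4}$. The mean value inequality gives $|f_j|\leq C_\omega w^{k_0}$, with $k_0$ independent of $\omega$. Put $k=6k_0$. The coefficients of the polynomial $\prod_\pi(X-f_j\circ\pi)$, where $\pi$ runs through the six permutations, lie in $E_k+iE_k$.

Consider a sequence in $\cD$ converging to $\omega$. If all elements of $E_k$ were bounded on it, so would be the $f_j$, contrary to $\sum g_jf_j=1$. By the Banach--Steinhaus theorem, the elements of $E_k$ which are bounded on this sequence form a meagre set.

For each ball $B$ with rational centre and radius that meets $\partial\cD$, and each component of $B\cap\cD$, choose a sequence in this component converging to a point of $B\cap\partial\cD$. By Baire's theorem, some $F\in E_k$ is unbounded on all these sequences.

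We apply Theorem \ref{main1} to $T=F\circ z$. It remains to check that the additional factors, which are holomorphic on $\Sigma^3$, are bounded away from zero on bounded subsets of $\Sigma^3$. For $\Delta_m$ this follows from (\ref{free}), since $K_\nu$ has no zeros in the closed right half-plane \cite[15.7]{watson} and tends to infinity at $0$.

The integrand of $Z_3$ has argument at most $\pi/3$ in modulus. The measure in (\ref{defZ}) is symmetric and $\alpha_1+\alpha_2+\alpha_3=0$ on its support, so the products $\alpha_a\alpha_b$ have a common negative mean $-c'$. By Jensen's inequality,
\[
{\rm Re}\,Z_3\geq c\,|z_{12}z_{13}z_{23}|^{-c'}\quad\text{for some}~c>0 .
\]
Hence in both cases of Theorem \ref{main1} the resulting function $G$ is unbounded on all chosen sequences.
\end{proof}

\begin{cor}
Let $d=4$. No domain strictly containing $\cD$ has the property that the three-point functions of all Wightman functionals extend holomorphically to it. This remains true if only functionals with mass gap $m$ are admitted.
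\end{cor}

\section{Preliminaries to the proof of Theorem \ref{main1}}\label{prelim}

We begin with the analytic ingredient. It is the Jost--Lehmann representation \cite{jl}, with control of the dependence on the total momentum. Since we need it in this form and for all $d$, we give a proof. The use of the wave equation is due to Dyson \cite{dyson}.

\begin{prop}\label{JL}
Suppose that $T\in\cL_3$ has spectrum in $V_m\times\ov{V_+}$. Then there is a polynomially bounded holomorphic function $H$ on $\cT\times\cT\times\Sigma$, symmetric in its first two arguments, such that
\begin{align}\label{repH}
T(x_1,x_2,x_3)=H(x_1-x_2,\,x_1-x_3,\,z_{23})\quad\text{on}~\cT_3 .
\end{align}
\end{prop}

\begin{proof}
For $P\in V_+$ let $M=\sqrt{P^2}$ and let $L_P$ be the pure boost with $L_P(Me_0)=P$. Define $F$ by
\begin{align}\label{defF}
T=\int e^{-iP(x_1-(x_2+x_3)/2)}\,F\big(P,L_P^{-1}(x_2-x_3)\big)\,dP .
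\end{align}
All derivatives of $L_P^{\pm1}$ grow at most polynomially on $V_{m/2}$. Hence $F(P,\xi)$ is a tempered distribution, and it is supported by $P\in V_m$. Its spectrum with respect to $\xi$ lies in
\[
K_+:=\{k:k^0+M/2\geq|\mathbf k|\}.
\]
The commutator $C(P,\xi):=F(P,\xi)-F(P,-\xi)$ is supported by $\xi^2\geq0$, and its spectrum does not meet the set $|\mathbf k|>|k^0|+M/2$.

Below, functions of $s=\xi^2$ are tacitly multiplied by a smooth cutoff which is $1$ for $s\geq-\frac14$ and $0$ for $s\leq-\frac12$. For $j=0,1$ the formula
\[
\langle A_j,\varphi\rangle:=\langle C,(\xi^0)^j\varphi(P,\bxi,\xi^2)\rangle
\]
defines a tempered distribution $A_j(P,\bxi,s)$ supported by $s\geq0$.
\smallskip

{\it Step 1. The spectrum of $A_j$ with respect to $\bxi$ lies in $|\mathbf k|\leq M/2$.}

We smear in $P$ with a test function of compact support in $M<2\beta$. It suffices to show that the spectrum then lies in $|\mathbf k|\leq\beta$. Let $\psi(k,y)$, $y\in\dR$, be the Fourier transform in $\xi$ of $C(\xi)\cos(y\sqrt{\xi^2})$. It depends smoothly on $y$ and solves $(\Box_k-\partial_y^2)\psi=0$.

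Fix a unit vector $\mathbf e$ and put $R=\{k:\mathbf e\cdot\mathbf k>|k^0|+\beta\}$. Both $\psi$ and $\partial_y\psi$ vanish on $R\times\{0\}$. Therefore $1_{y>0}\psi$ solves the wave equation on $R\times\dR$.

We apply Holmgren's theorem in the following form \cite[Theorem 8.6.8]{hoermander}. Let $X_1\subseteq X_2$ be open convex sets such that each characteristic hyperplane meeting $X_2$ also meets $X_1$. Then a distribution solution on $X_2$ which vanishes on $X_1$ is zero.

The assumption holds for $X_1=R\times(-\infty,0)$ and $X_2=R\times\dR$. Indeed, a characteristic hyperplane is either parallel to the $y$-axis or of the form $y=c+vk$ with $v$ timelike, and then $vk$ takes all real values on $R$. As $\psi$ is even in $y$, we get $\psi=0$ on $R\times\dR$.

The seminorms of the multiplier $\cos(y\sqrt{\xi^2})$ grow at most exponentially in $y$, so we may integrate against $e^{-y^2/4t}$. We conclude that for $t>0$ the spectrum of $Ce^{-t\xi^2}$ does not meet $|\mathbf k|>|k^0|+\beta$.

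Let $\varphi(\bxi)$ and $\eta(\xi^0)$ be Schwartz functions with compact spectra, that of $\varphi$ lying in $|\mathbf k|>\beta$, and let $\eta(0)=1$. Then $C$ annihilates $(\xi^0)^j\varphi(\bxi)e^{-t\xi^2}\eta(\epsilon\xi^0)$ for small $\epsilon$. Letting $\epsilon\to0$ we obtain $\langle A_j,\varphi\otimes e^{-ts}\rangle=0$ for all $t>0$. Injectivity of the Laplace transform gives the claim.
\smallskip

{\it Step 2. Splitting the commutator.}

Since $A_j$ is supported by a half-space, it is continuous for a Schwartz seminorm taken over $s\geq0$ only. So for large $n$ we can define
\[
G_j(P,\bxi,z):=\frac1{2\pi i}\int A_j(P,\bxi,s)\Big(\frac{1-z}{1+s}\Big)^n\frac{ds}{s+z},\qquad z\in\Sigma .
\]
This is a holomorphic function of $z$ with values in the tempered distributions in $(P,\bxi)$. It is polynomially bounded in the norm dual to a fixed Schwartz norm. By Step 1 it is entire in $\bxi$, of exponential type $M/2$.

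Put $\Gamma(P,\xi,z):=G_1+\xi^0G_0$. For $\bxi$ real and $\xi^0\notin\dR$, the definition of $A_j$ gives
\begin{align}\label{cauchy}
\Gamma(P,\xi,-\xi^2)=\frac1{2\pi i}\int C(P,t,\bxi)\Big(\frac{1+\xi^2}{1+t^2-\bxi^2}\Big)^n\frac{dt}{t-\xi^0}.
\end{align}
Let $\Gamma^-$ and $\Gamma^+$ be the boundary values of the left-hand side from $\cT$ and $-\cT$, respectively. By (\ref{cauchy}) and Plemelj's formula, $\Gamma^+-\Gamma^-=C$.

After smearing in $P$ as in Step 1, the function $e^{-i\beta\xi^0}\Gamma(\xi,-\xi^2)$ is polynomially bounded on $\cT$, by the Paley--Wiener theorem and (\ref{elem}). Hence $\Gamma^-$ has spectrum in $K_+$. In the same way $\Gamma^+$ has spectrum in $-K_+$. Therefore
\[
E(P,\xi):=F(P,\xi)+\Gamma^-(P,\xi)=F(P,-\xi)+\Gamma^+(P,\xi)
\]
has spectrum in the double cone $K_+\cap(-K_+)=\{|k^0|+|\mathbf k|\leq M/2\}$.

Let $h(P,\xi,z)$ be the even part with respect to $\xi$ of $E(P,\xi)-\Gamma(P,\xi,z)$. The two expressions for $E$ show that $F(P,\xi)=h(P,\xi,-\xi^2)$ for $\xi\in\cT$. For fixed $z$ the spectrum of $h$ also lies in the double cone.

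If $k$ is in the double cone, then $p_1=P/2-L_Pk$ and $p_2=P/2+L_Pk$ belong to $\ov{V_+}$. In the variables $(p_1,p_2)$, the Fourier transform of $h$ in $\xi$ is thus a symmetric tempered distribution supported by $\ov{V_+}\times\ov{V_+}$. It is holomorphic and polynomially bounded in $z$. By (\ref{defF}), its Laplace transform $H$ satisfies (\ref{repH}).
\end{proof}

Now we turn to the algebraic ingredient. Let $\gamma:\cA\to\cA\otimes\cA$ be the unital $*$-homomorphism with $\gamma(f)=f\otimes1+1\otimes f$ for $f\in\cA_1$. The {\it $s$-product} \cite{borchers} of two functionals is $U\star V:=(U\otimes V)\circ\gamma$. It corresponds to the sum of independent fields. It is commutative and associative, and it preserves $\cL$, positivity and the mass gap.

For sesquilinear forms on $\cA$ we put
\[
(b\star b')(f,g):=(b\otimes b')(\gamma f,\gamma g).
\]
We identify a functional $U$ with the form $U(f^*g)$; the two products then agree. Let $\cA_{\leq n}$ be the space of elements of degree at most $n$. Since tensor products of bounded Hilbert space operators are bounded, we have:
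\smallskip

(*) {\it If on $\cA_{\leq n}$ the forms $b$ and $b'$ are bounded with respect to $\|\cdot\|_U$ and $\|\cdot\|_{U'}$, respectively, then $b\star b'$ is bounded there with respect to $\|\cdot\|_{U\star U'}$.}
\smallskip

Let $V\in\cL$ with $V_0=0$. Writing $f_0$ for the constant term of $f$, we define
\[
K_V:=(V\otimes{\rm id})\circ\gamma,\qquad b_V(f,g):=V\big((f-f_0)^*(g-g_0)\big).
\]
Then $V(f^*g)=\ov{V(f)}\,g_0+\ov{f_0}\,V(g)+b_V(f,g)$. Taking the $\star$-product of a form with the first summand replaces $f$ by $K_Vf$, and with the second replaces $g$ by $K_Vg$. Hence, for $s\in\dR$ and any $U\in\cL$,
\begin{align}\label{exp}
\big(\exp_\star(sV)\star U\big)(f^*g)=\sum_{l\geq0}\frac{s^l}{l!}\,\big(b_V^{\star l}\star U\big)\big(e^{sK_V}f,\,e^{sK_V}g\big).
\end{align}
All series here terminate for reasons of degree.

\begin{prop}\label{ext}
Let $r\geq3$ be odd and $S\in\cL_r$. The following are equivalent:
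\begin{itemize}
\item[(i)] $S=W_r$ for some Wightman functional $W$.
\item[(ii)] There are a Wightman functional $U$ and a constant $C$ such that
\[
|S(f^*g)|\leq C\|f\|_U\|g\|_U\quad\text{for}~f\in\cA_i,~g\in\cA_{r-i},~1\leq i\leq r-1 .
\]
\end{itemize}
If (ii) holds, $W$ can be chosen such that $W_1=0$, and with mass gap $m$ if $S$ and $U$ have mass gap $m$.
\end{prop}

The point is that nothing is required for $i=0$. Thus $S$ itself need not be continuous with respect to $\|\cdot\|_U$, and it may have singularities that $U$ does not have.

\begin{proof}
(i)$\to$(ii) is the Cauchy--Schwarz inequality. Suppose that (ii) holds. We regard $S$ as an element of $\cL$ and write $K=K_S$, $b=b_S$.
\smallskip

{\it Step 1. Seminorms.} Let $U^t:=(t^nU_n)_n$ and $\bar U:=\frac12\int_{-1}^1U^t\,dt$. Let $\|\cdot\|_N$ be the seminorm of the Wightman functional $\bar U^{\star N}$, where $\|f\|_0=|f_0|$.

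The iterate of $\gamma$ maps $f$ to an element of $\cA^{\otimes N}$. Its component of multidegree $\mu\in\dN_0^N$ defines a vector $v_\mu(f)$ in the $N$-th tensor power of the Hilbert space of $U$, and
\[
\|f\|_N^2=2^{-N}\int_{[-1,1]^N}\Big\|\sum_\mu t^\mu v_\mu(f)\Big\|^2dt .
\]
Monomials are linearly independent, so on $\cA_{\leq n}$ this expression is equivalent to $\sum_\mu\|v_\mu(f)\|^2$. The number $\|v_\mu(f)\|$ depends only on the non-zero entries of $\mu$, and there are at most $n$ of them. Hence, for all $n$ and $N$,
\begin{align}\label{stable}
\|f\|_N\leq C_{n,N}\|f\|_n,\qquad f\in\cA_{\leq n}.
\end{align}
The same equivalence for $N=1$, together with (ii), shows that $b$ is bounded on $\cA_{\leq n}$ with respect to $\|\cdot\|_1$. By (*) and (\ref{stable}), for all $l,N,i,j$ there is a constant $C$ such that
\begin{align}\label{split}
|(b^{\star l}\star\bar U^{\star N})(f,g)|\leq C\,\|f\|_i\,\|g\|_j,\qquad f\in\cA_{\leq i},~g\in\cA_{\leq j}.
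\end{align}
We define seminorms $p_n$ on $\cA_n$ by $p_n(f)^2:=\sum_{k\geq0}\|K^kf\|_n^2$. Then
\begin{align}\label{Sbound}
|S(f^*g)|\leq C\,p_i(f)\,p_j(g),\qquad f\in\cA_i,~g\in\cA_j,~i+j=r .
\end{align}
For $i,j\geq1$ this follows from (\ref{split}). For $i=0$ it holds because $Kg=S(g)$ for $g\in\cA_r$, and the case $j=0$ is symmetric.
\smallskip

{\it Step 2. Positivity in a single degree.} For $n\geq1$ and $\epsilon>0$ let $D_{2n}\in\cL_{2n}$ be the $2n$-point function of
\[
\int_{-\epsilon}^\epsilon\exp_\star(sS)\star\bar U^{\star n}\,ds .
\]
By (\ref{exp}) and (\ref{split}),
\begin{align}\label{Dbound}
|D_{2n}(f^*g)|\leq C\,p_i(f)\,p_j(g),\qquad f\in\cA_i,~g\in\cA_j,~i+j=2n .
\end{align}
Now let $f=g\in\cA_n$. The term $l=0$ in (\ref{exp}) is $\|e^{sK}f\|_n^2$. By (\ref{split}), for $|s|\leq1$ the other terms together have modulus at most $C_n|s|\,\|e^{sK}f\|_n^2$. We fix $\epsilon\leq1$ with $C_n\epsilon\leq\frac12$. Using again the independence of monomials, we find $c_n>0$ such that
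\begin{align}\label{Dlower}
D_{2n}(f^*f)\geq\frac12\int_{-\epsilon}^\epsilon\|e^{sK}f\|_n^2\,ds\geq c_n\,p_n(f)^2,\qquad f\in\cA_n .
\end{align}

{\it Step 3. Positivity in all degrees.} Put $W_0=\lambda_0=1$, $W_r=S$ and $W_{2n}=\lambda_nc_n^{-1}D_{2n}$ for $n\geq1$, with numbers $\lambda_n>0$ to be chosen. All other components of $W$ are zero.

Let $i<j$. By (\ref{Sbound}) and (\ref{Dbound}), we have $|W(f^*g)|\leq c_{ij}\,p_i(f)p_j(g)$ on $\cA_i\times\cA_j$. Since $(i+j)/2<j$, the constant $c_{ij}$ depends only on $\lambda_0,\dots,\lambda_{j-1}$. Hence we can define recursively
\[
\lambda_j:=1+2^j\sum_{i<j}c_{ij}^2 .
\]
Let $f=\sum f_j$ with $f_j\in\cA_j$ and put $t_j=p_j(f_j)$. From (\ref{Dlower}) we obtain
\begin{align*}
W(f^*f)&\geq\sum_j\lambda_jt_j^2-2\sum_{i<j}c_{ij}t_it_j\\
&\geq\sum_j\lambda_jt_j^2-\sum_{i<j}\big(2^{-j}t_i^2+2^jc_{ij}^2t_j^2\big)\geq0 .
\end{align*}
So $W$ is a Wightman functional. The last assertion is clear from the construction.
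\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof}

We verify condition (ii) of Proposition \ref{ext} for the distribution (\ref{defS}). For $f\in\cA_1$ and $g\in\cA_2$ we set $\hat f(Q):=\int f(x)e^{iQx}dx$ and
\[
\tilde g(q_1,q_2,\kappa):=\frac12\int g(x,y)\,\Delta_\kappa(x-y)\big(e^{iq_1x+iq_2y}+e^{iq_2x+iq_1y}\big)\,dx\,dy .
\]
Throughout, $Q=q_1+q_2$ and $Y:=V_m\times V_m\times[m,\infty)$.

\begin{lem}\label{smooth}
For each sufficiently large $N$ there are $C$ and $k\in\dN$ such that
\[
|S(f^*g)|\leq C\int_Y(Q^2)^k\kappa^k\,|\hat f(Q)|\,|\tilde g(q_1,q_2,\kappa)|\,dq_1\,dq_2\,d\kappa
\]
for all $f\in\cA_1$ and $g\in\cA_2$.
\end{lem}

\begin{proof}
Proposition \ref{JL} applies to $T\prod_{a<b}\Delta_m(x_a-x_b)$. With the function $H$ obtained there and $N\geq2$, we define on $\cT^3$
\[
J(\zeta_1,\zeta_2,\zeta_3):=H(\zeta_1,\zeta_2,-\zeta_3^2)\prod_{j=1}^3\Delta_m(\zeta_j)^{N-1}.
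\]
Then $S=J(x_1-x_2,x_1-x_3,x_2-x_3)$. By (\ref{elem}) the first factor of $J$ is polynomially bounded on $\cT^3$. Hence $J$ is the Laplace transform of a tempered distribution $\sigma$ supported by $V_m^3$.

Formula (\ref{free}) gives $|\Delta_m|\leq C(|z|^{-1/4}+|z|^{-d/2})$ for $z\in\Sigma$. By (\ref{elem}),
\[
|\Delta_m(\xi-i\epsilon e_0)|\leq C\epsilon^{-d}(1+|\xi|)^{-1/4},\qquad0<\epsilon\leq1 .
\]
Since $H$ does not depend on $N$, for large $N$ the function $J$ is integrable over the set ${\rm Im}\,\zeta_j=-\epsilon e_0$, $j=1,2,3$, with $L^1$-norm at most $C\epsilon^{-k'}$ for some $k'$. Thus $\sigma$ is a continuous function and
\[
|\sigma(q)|\leq C\epsilon^{-k'}e^{\epsilon(q_1^0+q_2^0+q_3^0)}.
\]
The choice $\epsilon=(1+|q|)^{-1}$ yields $|\sigma(q)|\leq C(1+|q|)^{k'}$.

Further, $\sigma$ is symmetric in $q_1,q_2$ and Lorentz invariant in $q_3$. Therefore $S(f^*g)=\int\ov{\hat f(Q)}\,S_Q(g)\,dQ$, where
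\[
S_Q(g):=\int\sigma(q_1,Q-q_1,\kappa e_0)\,\tilde g(q_1,Q-q_1,\kappa)\,2\kappa\,dq_1\,d\kappa .
\]
Here $q_1$ runs through the compact set $V_m\cap(Q-V_m)$, and $\tilde g$ decreases rapidly in $\kappa$. So $S_Q(g)$ is continuous in $Q$.

If $Q$ is a multiple of $e_0$, then $|q_1|$ and $|q_2|$ are at most $\sqrt{2Q^2}$. Hence, for suitable $k$,
\begin{align}\label{rest}
|S_Q(g)|\leq C\int_{V_m\cap(Q-V_m)}\int_m^\infty(Q^2)^k\kappa^k\,|\tilde g(q_1,Q-q_1,\kappa)|\,d\kappa\,dq_1 .
\end{align}
The Lorentz invariance of $S$ gives $S_{\Lambda Q}(g)=S_Q(g\circ\Lambda)$, and the right-hand side of (\ref{rest}) transforms in the same way. So (\ref{rest}) holds for all $Q\in V_+$, with the same constant. This proves the lemma.
\end{proof}

\begin{lem}\label{dominate}
For each $a\in\dN$ there are a Wightman functional $U$ with mass gap $m$ and a number $c>0$ such that for $f\in\cA_1$ and $g\in\cA_2$,
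\[
\|f\|_U^2\geq c\int_{V_m}(Q^2)^a|\hat f(Q)|^2dQ,\qquad\|g\|_U^2\geq c\int_Y\kappa^{4a-2}|\tilde g|^2\,dq_1\,dq_2\,d\kappa .
\]
\end{lem}

\begin{proof}
Let $U'$ be the Wightman functional of the generalized free field with spectral measure $(Q^2)^adQ$ on $V_m$. Let $\psi$ be the generalized free field with spectral measure $dq$ on $V_m$, and let $\varphi_\kappa$ be an independent free field with two-point function $\Delta_\kappa$. Denote the Wightman functional of the field $\kappa^a\psi(x)\varphi_\kappa(x)$ by $U^{(\kappa)}$. We put
\[
U:=\frac12U'+\frac12\int_m^\infty U^{(\kappa)}\,\frac{m\,d\kappa}{\kappa^2}.
\]

We check convergence. For $n\geq1$, $\kappa^{-an}U_n^{(\kappa)}$ is a finite sum of products of two-point functions. In the difference variables it is the Fourier transform of a positive measure. This measure vanishes on the open ball of radius $\kappa$, because each product contains a factor $\Delta_\kappa$. Its mass in the ball of radius $R$ is bounded by a polynomial in $R$, uniformly in $\kappa\geq m$, because there each factor carries energy at most $R$. Hence, for every $j$, $|U_n^{(\kappa)}(h)|$ is at most $\kappa^{-j}$ times a Schwartz seminorm of $h$. So $U$ is a Wightman functional with mass gap $m$.

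The first inequality comes from $U'$. For the second we consider the vector created from the vacuum by $g$ in the theory $U^{(\kappa)}$. Its component with two $\psi$-particles and no $\varphi_\kappa$-particle has squared norm $2\kappa^{4a}\int_{V_m^2}|\tilde g|^2dq_1dq_2$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main1}}:\\
(i): Take $k$ from Lemma \ref{smooth} and apply Lemma \ref{dominate} with $a=2k+d$. The set $V_m\cap(Q-V_m)$ has volume at most $C(Q^2)^{d/2}$. By the Cauchy--Schwarz inequality,
\begin{align*}
|S(f^*g)|^2&\leq C\int_Y(Q^2)^{2k}\kappa^{2k-4a+2}|\hat f(Q)|^2\;\int_Y\kappa^{4a-2}|\tilde g|^2\\
&\leq C'\,\|f\|_U^2\,\|g\|_U^2
\end{align*}
for $f\in\cA_1$ and $g\in\cA_2$. The same bound holds for $S(g^*f)=\ov{S(f^*g)}$. Since $S$ belongs to $\cL_3$ and has mass gap $m$, Proposition \ref{ext} with $r=3$ gives the assertion.
\smallskip

\noindent
(ii): Let $d=2$ and let $W$ be as in (i). We define $V\in\cL$ by $V_0=0$ and $V_n=W_nZ_n$, and we put $W':=\exp_\star V$. Since $V_1=0$, we have $W'_3=V_3=SZ_3$. Exponentials of this kind were studied by G. C. Hegerfeldt \cite{hegerfeldt}. We have to show that $W'$ is positive and that its vacuum is unique.

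Let $X$ be the set of tuples $x=(x_1,\dots,x_n)\in\cT_n$, $n\geq1$, with ${\rm Im}\,x_1\in V_+$. For $y=(y_1,\dots,y_j)\in X$ put $y^*=(\bar y_j,\dots,\bar y_1)$. The kernel $W(y^*,x)$ is positive definite on $X$, being the Gram kernel of the vectors $\Phi(x_1)\cdots\Phi(x_n)\Omega$ of the field $\Phi$ reconstructed from $W$.

The kernel $Z(y^*,x)$ is positive definite as well. This is the known positivity of vertex operators (see e.g. \cite{rehren}), and we recall the argument. Put
\[
n_q(\alpha,x)=\delta\Big(\sum_a\alpha_a-q\Big)\prod_a\chi(\alpha_a)\prod_{a<b}z_{ab}^{\,\alpha_a\alpha_b}.
\]
Since $\chi$ is even,
\begin{gather}\label{Zkernel}
Z(y^*,x)=\int\ov{n_q(\beta,y)}\,n_q(\alpha,x)\,e^{I}\,d\alpha\,d\beta\,dq,\\
I:=-\sum_{a,b}\alpha_a\beta_b\log\big(-(\bar y_b-x_a)^2\big).\nonumber
\end{gather}
With $\zeta^\pm=\zeta^0\pm\zeta^1$ we have $\log(-\zeta^2)=\log(i\zeta^+)+\log(i\zeta^-)$ on $\cT$. Further, $-\log w=\int_0^\infty(e^{-pw}-e^{-p})\,dp/p$ for ${\rm Re}\,w>0$. For $\sum\alpha_a=q$ define
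\[
v^\pm_{\alpha,x}(p):=\sum_a\alpha_ae^{ipx_a^\pm}-qe^{-p/2},\qquad c_{\alpha,x}:=q\sum_\pm\int_0^\infty v^\pm_{\alpha,x}(p)\,e^{-p/2}\,\frac{dp}p .
\]
The functions $v^\pm_{\alpha,x}$ vanish at $0$ and decay exponentially, and
\[
I=\ov{c_{\beta,y}}+c_{\alpha,x}+\sum_\pm\int_0^\infty\ov{v^\pm_{\beta,y}(p)}\,v^\pm_{\alpha,x}(p)\,\frac{dp}p .
\]
So $e^I$ is a positive definite kernel for each $q$, and hence so is (\ref{Zkernel}).

By Schur's product theorem $V(y^*,x)$ is positive definite on $X$. Passing to boundary values we see that the form $b_V$ is positive. Then all forms $b_V^{\star l}$ are positive. Formula (\ref{exp}), with $s=1$ and $U(f)=f_0$, shows that $W'$ is a Wightman functional.

Finally, let $x_\tau$ be obtained from $x$ by adding $i\tau e_0$ to each entry, and let $\tau\to+\infty$. Since the energy is non-negative, $W(y^*,x_\tau)$ stays bounded. In (\ref{Zkernel}) the factors $n_q$ do not change, while $e^I=O(\tau^{-2q^2})$ uniformly in $\alpha$ and $\beta$. Hence $Z(y^*,x_\tau)\to0$ by dominated convergence, and so $V(y^*,x_\tau)\to0$.

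Now $W'(y^*,x_\tau)$ is a sum over partitions of products of functions $V_n$. The factors which contain entries of both $y^*$ and $x_\tau$ tend to zero, and the others are constant. Thus
\[
W'(y^*,x_\tau)\to\ov{W'(y)}\,W'(x).
\]
Let $H'$ and $\Omega'$ be the Hamiltonian and the vacuum of $W'$. The vectors associated with the points of $X$, together with $\Omega'$, form a total set. Therefore $e^{-\tau H'}$ converges weakly to the projection onto $\dC\Omega'$. So the kernel of $H'$ is one-dimensional, and the vacuum is unique. $\hfill\Box$

\end{document}
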